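# Qudit gates in every dimension by two-body couplings, rotations and one-axis-twistings, with optimal pulse scaling

Claude

*Autonomous unpublished manuscript*

## Abstract

Steinhoff recently realized the qutrit Clifford+T gates by rotations, one-axis-twistings and two-body angular momentum couplings. We extend this to every gate in every dimension $d=2j+1$ and determine the number of pulses up to a constant factor. On one spin, any state can be prepared exactly with $O(d)$ twists, and any unitary can be implemented exactly with $O(d^2)$ twists. On a fixed number $n$ of coupled spins, $O(d^n)$ and $O(d^{2n})$ pulses suffice. These orders are optimal, and no ancillas or measurements are used. The cubic $T$ gate takes $O(d)$ twists. The same counts hold for qudits stored in two bosonic modes, with one cross-Kerr interaction per $CZ$ gate.

## 1. Introduction

A spin $j$ is a qudit of dimension $d=2j+1$, and its most accessible interactions are at most quadratic in the angular momentum. Steinhoff [1] showed that for $j=1$ such interactions give the whole Clifford+T set, and obtained a realization with two bosonic modes per qutrit. A Cartan decomposition of general spin-1 gates is given in [2]. These constructions rely on the fact that quadratic operators span all spin-1 observables, which fails for $d>3$.

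Rotations and one-axis-twistings (OAT, or twists) remain universal in every dimension [3,4], so the question is how many are needed. Gutman et al. [3] give a count of order $d^4$ for approximating a unitary, with a prefactor that depends on the accuracy. Tsvelikhovskiy [5] bounds exact synthesis near the identity in terms of the dimension of the Lie algebra times its commutator depth. This product is at least of order $d^3$ here, since a commutator with a generator raises the degree in $\mathbf J$ by at most one.

Bond et al. [6] argued by parameter counting that about $2(d-1)/3$ twists prepare any state, and supported this numerically up to $d=251$. Resource estimates for permutation-invariant codes use this linear scaling and the resulting $O(d^2)$ count for unitaries [7,8]. Parameter counting gives only a lower bound, however, and we know of no proof of either upper bound. The exact linear-length protocol of [9] uses dispersive phase gates, which are not quadratic in $\mathbf J$.

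In this work we prove both scalings for exact synthesis of every target, at integer and half-integer spin, and extend them to several spins. We borrow three main ideas: Fourier synthesis of pulses from Pryor and Khaneja [10], Nazarov's solution of the coefficient problem [11], and the construction of unitaries from state preparations [12].

Section 2 fixes the notation. Section 3 treats one spin (Theorem 1) and then coupled spins (Theorem 2). Section 4 gives the bosonic versions, Section 5 applies them to entangled states, and Section 6 discusses the limitations. We set $\hbar=1$.

## 2. Preliminaries

Let $|m\rangle$, $m=-j,\dots,j$, be the standard eigenbasis of $J_z$. We encode $|q_L\rangle=|m=q-j\rangle$ and write $\hat q=J_z+j$ and $\omega=e^{2\pi i/d}$. The basic Clifford gates are

$$
Z=\omega^{\hat q},\qquad S=e^{i\pi(d+1)\hat q^2/d},\qquad F=\frac1{\sqrt d}\sum_{q,q'}\omega^{qq'}|q'_L\rangle\langle q_L|,\qquad CZ=\omega^{\hat q\otimes\hat q},
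$$

together with $X=F^\dagger ZF$ and $CX=(I\otimes F^\dagger)CZ(I\otimes F)$. For prime $d\ge5$ one can take $T=\omega^{\hat q^3}$ as the non-Clifford gate [13].

A *pulse* is a rotation, a twist or a coupling of two spins:

$$
R(l,\phi)=e^{i\phi J_l},\qquad U_{oat}(l,\phi)=e^{i\phi J_l^2},\qquad e^{i\phi J_z\otimes J_z}.
$$

The axis $l$ and the angle $\phi$ are arbitrary. The *cost* of a single-spin unitary is the least number of twists in a product of rotations and twists that equals it up to a global phase. Adjacent rotations merge, so cost $N$ means at most $2N+1$ pulses.

We use two known facts:

* Modulo the identity, rotations and twists generate the Lie algebra $su(d)$ [3]. With the couplings they generate $su(d^n)$ on $n$ spins [14].
* If finitely many one-parameter subgroups generate a compact connected Lie group, every group element is a product of a uniformly bounded number of their elements [15].

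Thus the number of pulses is bounded for each fixed $j$ and $n$. In proving upper bounds we may therefore assume $j\ge j_0$, where $j_0$ is a large absolute constant. Constants in $O(\cdot)$ are absolute from here on, and $o(1)$ refers to $j\to\infty$.

## 3. Angular momentum realization

### 3.1 Pair gates and the T gate

For $m>0$, regard the ordered pair $|m\rangle,|-m\rangle$ as a qubit with Pauli matrices $\sigma_x,\sigma_y,\sigma_z$. A *pair gate* acts by an arbitrary $u_m\in SU(2)$ on each pair, and fixes $|0\rangle$ if $j$ is an integer.

The operator $P=e^{i\pi(j-J_x)}$ maps $|m\rangle$ to $|-m\rangle$. Since $j-J_x$ has integer spectrum, we have the identity familiar from atomic cat states [16],

$$
H:=e^{i\pi(j-J_x)^2/2}=e^{i\pi/4}e^{-i\pi P/4}.
$$

The gate $H$ has cost at most one. We obtain two families of pair gates, using zero and two twists respectively:

$$
A_z(\theta)=e^{i\theta J_z}=\bigoplus_m e^{i\theta m\sigma_z},\qquad A_y(\theta)=HA_z(-\theta)H^\dagger=\bigoplus_m e^{i\theta m\sigma_y}.
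$$

These describe an ensemble of qubits driven with amplitudes proportional to $m$, which is the setting of [10]. We make the Fourier synthesis exact while keeping its length linear.

**Lemma 1.** *For every $j$, every pair gate has cost at most $3264\,d$.*

*Proof.* Fix a level $M>0$ and put $L=2M+1$. For a function $f$ from the levels $0<m\le M$ to $\mathbb R^3$, define

$$
\|f\|=\max_m\,(M/m)|f(m)|.
$$

*Approximation.* Let $g(m)=(M/m)f(m)$. Extend $g_x$ oddly and $g_y,g_z$ evenly to the $L$ points $-M,\dots,M$, with value zero at $m=0$. With $\beta_t=2\pi t/L$, discrete Fourier expansion gives

$$
g_x(m)=\sum_{t=0}^{L-1}c_{x,t}\sin\beta_tm,\qquad g_\alpha(m)=\sum_{t=0}^{L-1}c_{\alpha,t}\cos\beta_tm\quad(\alpha=y,z).\tag{1}
$$

The coefficients are real, and Parseval's identity gives $\sum_tc_{\alpha,t}^2\le\|f\|^2$ for each component. On pair $m$,

$$
\begin{aligned}
A_z(\beta/2)A_y(\theta)A_z(-\beta/2)&=\exp[i\theta m(\sigma_y\cos\beta m+\sigma_x\sin\beta m)],\\
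A_y(\beta/2)A_z(\theta)A_y(-\beta/2)&=\exp[i\theta m(\sigma_z\cos\beta m-\sigma_x\sin\beta m)].
\end{aligned}\tag{2}
$$

Each term of (1), multiplied by $(m/M)\sigma_\alpha$, is a sum $B+B'$ of two generators from (2), with $\beta=\pm\beta_t$ and $|\theta|=|c_{\alpha,t}|/(2M)$. The standard Trotter bound gives

$$
\|e^{iB}e^{iB'}-e^{i(B+B')}\|\le\|B\|\|B'\|=\tfrac14c_{\alpha,t}^2(m/M)^2 .
$$

For fixed $\alpha$ the ideal factors $e^{i(B+B')}$ commute, and their product over $t$ is $e^{if_\alpha(m)\sigma_\alpha}$. The errors sum to at most $\frac14(m/M)^2\|f\|^2$. Combining the three components adds a Trotter error of at most $|f(m)|^2$. We thus have a pair gate $W_f$, continuous in $f$ and built from $16L$ twists, with

$$
\|W_f(m)-e^{if(m)\cdot\sigma}\|\le\tfrac74(m/M)^2\|f\|^2\qquad(0<m\le M).\tag{3}
$$

*Exactness.* Write $W_f(m)=w_0(m)+i\,w_f(m)\cdot\sigma$ and suppose $\|f\|\le\frac14$. By (3) and $|\sin s-s|\le |s|^3/6$,

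$$
w_0(m)>0,\qquad \|w_f-f\|\le2\|f\|^2\le\tfrac18 .
$$

If $\|y\|\le\frac18$, the continuous map $f\mapsto y+f-w_f$ sends the ball $\|f\|\le\frac14$ into itself. Brouwer's theorem gives a fixed point, where $w_f=y$ exactly.

Now let $u_m=I$ for $m\le M/2$, with $u_m$ arbitrary for $M/2<m\le M$. Each $u_m$ has a 51st root $e^{ia_m\cdot\sigma}$ with $|a_m|\le\pi/51<1/16$, and we take $a_m=0$ for $m\le M/2$. These roots correspond to some $y$ with $\|y\|\le\frac18$. Hence some $W_f^{51}$, of cost at most $816L$, equals $u_m$ on every pair $m\le M$. Its action on higher pairs is uncontrolled.

*All pairs.* Put $M_0=j$, and let $M_{r+1}$ be the largest positive level not exceeding $M_r/2$, for as long as one exists. Apply the construction from the smallest $M_r$ to the largest. Each stage corrects the pairs in $(M_r/2,M_r]$ without disturbing the lower ones. Since $\sum_r(2M_r+1)\le4\sum_rM_r\le8j<4d$, the total cost is at most $3264\,d$. ∎

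The gate $e^{i\theta J_z^3}$ is a pair gate, and $\hat q^3-J_z^3$ is quadratic in $J_z$. Therefore every cubic phase gate, including $T$, has cost at most $3264\,d+1$.

### 3.2 Superposing states

Assume $j\ge j_0$ and put $\Gamma=U_{oat}(z,\pi/(4j))$. A *block* is a pair gate, a rotation or $\Gamma^{\pm1}$. A unitary is *short* if, up to a phase, it is a product of $O(1)$ blocks. By Lemma 1, short unitaries have cost $O(d)$.

We will show that a short unitary connects any two states. In each statement below, the $O(1)$ bounds in the conclusion depend only on those in the hypothesis. Each statement is applied a bounded number of times.

For unit vectors $a$ and $u\perp v$, define

$$
Q_a(\theta)=I+(e^{i\theta}-1)|a\rangle\langle a|,\qquad G_{u,v}(\theta)=Q_u(\theta)Q_v(-\theta).
$$

The next lemma is the classical argument for rotations about two axes [17].

**Lemma 2.** *Let $a$, $b$ and $v=\alpha a+\beta b$ be unit vectors with $|\langle a|b\rangle|\ge1/\sqrt2$. A product of at most $2|\beta|+2$ gates $Q_a,Q_b$ maps $a$ to $v$, up to a phase.*

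*Proof.* We may assume that $a,b$ are independent. On the Bloch sphere of their span, the gates are rotations about $a$ and $b$, which lie at a distance $\gamma\le\pi/2$. The distance $\delta$ from $a$ to $v$ satisfies $\sin(\delta/2)=|\beta|\sin(\gamma/2)$, so $\delta\le\pi|\beta|\gamma/2$.

We move $v$ to $a$. If $\delta>2\gamma$, rotate about $a$ onto the meridian through $b$, and then by $\pi$ about $b$. This lowers $\delta$ by $2\gamma$. If $\delta\le2\gamma$, a rotation about $a$ puts the point at distance $\gamma$ from $b$, and a rotation about $b$ takes it to $a$. At most $\delta/\gamma+2$ rotations are used in all. ∎

Call a class of unit vectors *closed under superposition* if it contains $v$ whenever it contains $a$ and $b$ as in Lemma 2, with $\beta=O(1)$.

**Lemma 3.** *Let such a class contain $a_0,\dots,a_r$, with $\|a_i-a_0\|\le\frac12$. Let $t=\sum_ic_ia_i$ with $r,c_i=O(1)$, and put $\Lambda=10(1+\sum_i|c_i|)$. The normalization of $\Lambda a_0+t$ is in the class and lies within $\frac15$ of $a_0$. If $\|t\|=1$, then $t$ is in the class.*

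*Proof.* Add the terms $c_ia_i$ to $\Lambda a_0$ one at a time. Every partial sum has norm at least 9, and its normalization is within $\frac15$ of $a_0$. This normalization has overlap at least $1-\frac12(0.7)^2>1/\sqrt2$ with every $a_i$. Each addition is therefore an allowed superposition. One more, with $\beta=-\Lambda$, removes $\Lambda a_0$. ∎

Pair gates do not directly supply $Q_a$, because a phase on one vector comes with the opposite phase on another. We need some freedom in choosing that other vector. Fix a level $\mu$ with $|\mu-j/2|\le\frac12$.

**Lemma 4.** *There are a rotation $R_0$, a pair gate $K_0$ and a three-dimensional subspace $\mathcal E$ orthogonal to $e:=K_0R_0|-\mu\rangle$ with the following property. For every unit $s\in\mathcal E$, some short $V$ maps $|\mu\rangle,|-\mu\rangle$ to $s,e$, up to phases. In particular,*

$$
G_{s,e}(\theta)=V\,G_{|\mu\rangle,|-\mu\rangle}(\theta)\,V^\dagger\tag{4}
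$$

*is short.*

*Proof.* Take $R_0=e^{iJ_x/(10j)}$, so that $\|R_0-I-iJ_x/(10j)\|\le1/200$. Then

$$
|\langle\mu|R_0|\mu\rangle|\ge0.995,\qquad|\langle\mu\pm1|R_0|\mu\rangle|\ge\tfrac{\sqrt3}{40}-\tfrac1{200}-o(1).
$$

The same bounds hold with all levels negated. Since $J_x$ is tridiagonal, $\langle m|R_0|-\mu\rangle=o(1)$ for $m>0$.

Choose $K_0$ to turn the component of $R_0|-\mu\rangle$ in each pair into a multiple of $|-m\rangle$. Then $e$ is supported on $m\le0$. On the pairs $\mu$ and $\mu\pm1$, the gate $K_0$ is within $o(1)$ of a diagonal matrix. Hence $s_0=K_0R_0|\mu\rangle$ satisfies

$$
|\langle\mu|s_0\rangle|\ge0.99,\qquad|\langle\mu\pm1|s_0\rangle|\ge1/30 .
$$

Put $\varphi=\pi/(2j)$. Let $D$ multiply $|m\rangle$ by $e^{i\varphi m^2}$ for $m>0$ and by 1 otherwise. It is $\Gamma$ times a pair gate, and $De=e$. So the vectors

$$
s_k=e^{-ik\varphi\mu^2}D^ks_0,\qquad k=0,1,2,
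$$

all have the required property, and $\|s_k-s_0\|\le2\sqrt{1-0.99^2}<\frac12$. For $r=-1,0,1$,

$$
\langle\mu+r|s_k\rangle=(i^{rk}+o(1))\langle\mu+r|s_0\rangle .
$$

The Vandermonde matrix $(i^{rk})$ is invertible. Thus the $s_k$ span a three-dimensional space $\mathcal E$, whose unit vectors are combinations of the $s_k$ with $O(1)$ coefficients.

By Lemma 3, it remains to show that the vectors with the required property are closed under superposition. If $a,b$ have the property, then $G_{a,e}$ and $G_{b,e}$ are short. They preserve the line through $e$ and act as $Q_a,Q_b$ on $e^\perp$, so Lemma 2 applies. ∎

Call a unit vector *short* if it equals $Ae$ for a short $A$. Call a vector *accessible* if it is a combination, with $O(1)$ terms and $O(1)$ coefficients, of short vectors within $\frac12$ of $e$. Bounded linear combinations of accessible vectors are accessible.

**Lemma 5.** *Accessible unit vectors are short. Accessibility is preserved by pair gates, by rotations, and by $f(J_l)$ for every axis $l$ and every complex function with $\sup|f|=O(1)$.*

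*Proof.* Let $a=Ae$ and $b$ be short. Choose a unit $s\in\mathcal E$ with $As\perp b$. The short gate $AG_{s,e}(-\theta)A^\dagger$ acts as $Q_a(\theta)$ on the span of $a,b$. We obtain $Q_b$ on this span in the same way. By Lemma 2, short vectors are closed under superposition. Lemma 3 with $a_0=e$ gives the first claim.

Lemma 3 also writes any accessible $t$ as $\Lambda'p-\Lambda e$, with $\Lambda,\Lambda'=O(1)$ and a short $p$ within $\frac15$ of $e$. If $U$ is short and $\|U-I\|\le\frac14$, then $Up$ and $Ue$ are short and within $\frac12$ of $e$. So $Ut$ is accessible.

Every pair gate is the 13th power of a pair gate within $\pi/13<\frac14$ of $I$. Every rotation is conjugate, by a rotation, to a pair gate $A_z(\theta)$, so it also has a short 13th root within $\frac14$ of $I$. Both kinds of gate therefore preserve accessibility.

If $f$ is real and odd with $|f|\le1$, then $K=e^{i\arcsin f(J_z)}$ is a pair gate and $f(J_z)=(K-K^\dagger)/(2i)$. Any bounded real function has the form $c+f_1+f_2\operatorname{sgn}$, with $c$ constant and $f_1,f_2$ bounded and odd. Taking real and imaginary parts and rotating the axis completes the proof. ∎

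### 3.3 Arbitrary states

Lemma 5 makes state preparation a linear problem. Put

$$
\ell=\sqrt{j(j+1)},\qquad \Delta=e^{-i\pi J_y/2},\qquad \mathcal I=\{k:|k|\le\tfrac34\ell\},\qquad\mathcal B=\{m:|m|\le\tfrac35\ell\},
$$

where $k,m$ range over the levels. The matrix $\Delta$ is real, and $\Delta|m\rangle$ is an eigenvector of $J_x$ with eigenvalue $m$. We first show that these vectors are spread out.

**Lemma 6.** *There is an absolute $c>0$ such that, for $m\in\mathcal B$, the components $\psi_k=\langle k|\Delta|m\rangle$ satisfy $\psi_k^2+\psi_{k+1}^2\ge c/d$ for all $k\in\mathcal I$.*

*Proof.* With $b_k=\sqrt{\ell^2-k(k+1)}$, the eigenvalue equation is

$$
b_k\psi_{k+1}+b_{k-1}\psi_{k-1}=2m\psi_k .
$$

For $k\in\mathcal I$ and large $j$, we have $b_k,b_{k-1}\ge0.65\,\ell$ and $|b_k-b_{k-1}|\le2$. Define

$$
\rho_k=\psi_k^2+\psi_{k+1}^2,\qquad h_k=b_k\rho_k-2m\psi_k\psi_{k+1}.
$$

Then $\ell\rho_k/20\le h_k\le2\ell\rho_k$. The recurrence gives

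$$
h_k-h_{k-1}=(b_k-b_{k-1})(\psi_k^2+\psi_{k-1}\psi_{k+1}).
$$

For $k-1,k\in\mathcal I$ it follows that

$$
|h_k-h_{k-1}|\le\rho_k+\rho_{k-1}\le(20/\ell)(h_k+h_{k-1}).
$$

Consecutive values of $h_k$ therefore have ratio $1+O(1/\ell)$. Since $|\mathcal I|=O(\ell)$, all the $\rho_k$ on $\mathcal I$ agree up to an absolute factor.

In the state $\Delta|m\rangle$ we have $\langle J_z^2\rangle=(\ell^2-m^2)/2\le\ell^2/2$. Markov's inequality gives $\sum_{k\in\mathcal I}\psi_k^2\ge\frac19$, which proves the claim. ∎

The following lemma and its proof are due to Nazarov [11].

**Lemma 7.** *Let $\phi_m$ be finitely many real functions on a finite probability space. Suppose that $\mathbb E|\phi_m|\ge\kappa$ and that $\mathbb E(\sum x_m\phi_m)^2\le\sum x_m^2$ for all real $x_m$. If $a_m\ge0$ and $\sum a_m^2\le1$, there is a function $\xi$ with $|\xi|\le\pi/2$ and $|\mathbb E\,\xi\phi_m|\ge\kappa^2a_m/3$ for all $m$.*

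*Proof.* Let $\Phi'=\arctan$. Choose the signs in $f=\sum\pm a_m\phi_m$ to maximize $\mathbb E\,\Phi(f)$, and put $\xi=\arctan f$. Let $\tilde f$ be $f$ with its $m$th sign reversed. Taylor's theorem and $\mathbb E\,\Phi(\tilde f)\le\mathbb E\,\Phi(f)$ give

$$
|\mathbb E\,\xi\phi_m|\ge a_m\,\mathbb E\frac{\phi_m^2}{1+g^2},
$$

where $g$ lies pointwise between $f$ and $\tilde f$. Since $\mathbb E(1+g^2)\le\mathbb E(1+f^2+\tilde f^2)\le3$, the Cauchy–Schwarz inequality bounds the last expectation below by $\kappa^2/3$. ∎

**Proposition 8.** *Every unit vector is short. Hence any two states are connected by a short unitary.*

*Proof.* By Lemma 5 it suffices to prove accessibility, which we do in three steps.

*Vectors with small components on $\mathcal I$.* The vectors

$$
\psi=\Delta|-\mu\rangle=\Delta R_0^\dagger K_0^\dagger e,\qquad\chi=j^{-1}(J_x-iJ_y)\psi
$$

are accessible, and $\chi_k=b_k\psi_{k+1}/j$. Since $-\mu\in\mathcal B$, Lemma 6 gives $\max(|\psi_k|,|\chi_k|)\ge c'/\sqrt d$ on $\mathcal I$, for an absolute $c'>0$. So any $v$ supported on $\mathcal I$ with $|v_k|=O(d^{-1/2})$ equals $f_1(J_z)\psi+f_2(J_z)\chi$ with bounded $f_1,f_2$. Such a $v$ is accessible.

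*Vectors supported on $\mathcal B$.* Let $t$ be such a vector, with $\|t\|\le1$. Give $\mathcal I$ the uniform measure, and set $\phi_m(k)=|\mathcal I|^{1/2}\langle k|\Delta|m\rangle$ for $m\in\mathcal B$. Lemma 6 and the orthogonality of $\Delta$ give the hypotheses of Lemma 7, with an absolute $\kappa>0$.

Apply that lemma with $a_m=|t_m|$. Set $v_k=3\kappa^{-2}|\mathcal I|^{-1/2}\xi(k)$ on $\mathcal I$ and $v_k=0$ elsewhere. Then $v$ is accessible by the first step, and $|\langle m|\Delta^\dagger|v\rangle|\ge|t_m|$. Therefore $t=f(J_z)\Delta^\dagger v$ with $|f|\le1$, and $t$ is accessible.

*All vectors.* Let $\Pi_l$ be the spectral projector of $J_l$ on $\mathcal B$, and put $\Omega=\Pi_x+\Pi_y+\Pi_z$. We have $I-\Pi_l\le25J_l^2/(9\ell^2)$ and $J_x^2+J_y^2+J_z^2=\ell^2$, so $\Omega\ge\frac29I$. Any unit vector $u$ can be written as

$$
u=\sum_{l=x,y,z}\Pi_l\,\Omega^{-1}u .
$$

Each term has norm at most $\frac92$ and is a rotation of a vector supported on $\mathcal B$. ∎

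### 3.4 Local gates

We pass from states to gates through the spectral decomposition, as in [12], using $G_{u,v}$ in place of a phase on a single level.

**Lemma 9.** *For all orthonormal $u,v$ and all $\theta$, the gate $G_{u,v}(\theta)$ is short.*

*Proof.* Write $u=Ae$ with $A$ short, and choose a unit $s\in\mathcal E$ such that $x=As\perp v$. By (4), $G_{u,x}(\theta)$ is short.

Write $w=(x-v)/\sqrt2=Be$ with $B$ short. Since $\dim\mathcal E=3$, there is a unit $y\in B\mathcal E$ orthogonal to both $u$ and $v$. It is orthogonal to $w$, and hence to $x$. The short gate $G_{w,y}(\pi)$ fixes $u$ and maps $x$ to $v$. It therefore conjugates $G_{u,x}(\theta)$ into $G_{u,v}(\theta)$. ∎

**Theorem 1.** *There is an absolute constant $C$ such that, for every $j$ and $1\le k\le d$, any orthonormal $k$-tuple can be mapped exactly to any other by a unitary of cost at most $Ckd$. For a fixed initial tuple, almost every target requires cost at least $(2dk-k^2-4)/3$.*

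*In particular, the worst-case cost is $\Theta(d)$ for states and $\Theta(d^2)$ for unitaries.*

*Proof.* Choose a unitary that performs the map and is the identity outside the joint span of the two tuples. If $k<d$, make its determinant 1 by first applying a phase to a vector orthogonal to the initial tuple. If $k=d$, adjust the global phase instead.

The resulting $U$ has $r\le2k+1$ eigenvalues $e^{i\theta_i}\ne1$, with orthonormal eigenvectors $u_i$. Since $\det U=1$,

$$
U=\prod_{i<r}G_{u_i,u_r}(\theta_i).\tag{5}
$$

Each factor has cost $O(d)$ by Lemmas 1 and 9.

For the lower bound, rotate all twist axes to $z$. Since $z$-rotations commute with these twists, a sequence with $N$ twists is described by $3N+3$ angles. Orthonormal $k$-tuples modulo a global phase form a manifold of dimension $2dk-k^2-1$. By Sard's theorem, the reachable set has measure zero when $3N+3$ is smaller than this. ∎

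### 3.5 Controlled gates

Expanding $\hat q=J_z+j$ shows that $CZ$ is one coupling followed by $z$-rotations. Together with the previous sections, this gives an exact realization of the Clifford+T set:

| Gate | Twists (upper bound) | Couplings |
|---|---|---|
| $Z$ | 0 | 0 |
| $S$ | 1 | 0 |
| $T$ | $3264\,d+1$ | 0 |
| $F$, $X$, any local gate | $O(d^2)$ | 0 |
| $CZ$ | 0 | 1 |
| $CX$ | $O(d^2)$ | 1 |

The couplings also extend the optimal scaling to several spins.

**Theorem 2.** *For each $n$ there is a constant $C_n$, independent of $d$, with the following property. Every state of $n$ spins can be prepared exactly from $|j\rangle^{\otimes n}$ with at most $C_nd^n$ pulses, and every unitary can be implemented exactly with at most $C_nd^{2n}$ pulses, up to a global phase. For $j\ge j_0$ one can take $C_n=O(n)$. Almost all states need at least $(2d^n-2)/3$ pulses, and almost all unitaries need at least $(d^{2n}-1)/3$.*

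*Proof.* A pulse has at most three real parameters, so Sard's theorem gives the lower bounds. For the upper bounds, let $j\ge j_0$ and $n\ge2$. Label the basis states of the first $n-1$ spins by the eigenvalue $x\in\{0,\dots,d^{n-1}-1\}$ of $\hat x=\sum_{i=1}^{n-1}d^{\,i-1}\hat q_i$.

*Controlled pair gates.* We first implement $\sum_x|x\rangle\langle x|\otimes K_x$, for arbitrary pair gates $K_x$, with $O(nd^n)$ pulses.

In (2), replace $\beta$ by $\beta+\beta'\hat x$. Each line then takes $O(n)$ pulses. Choose a prime $p$ with $d^{n-1}\le p\le2d^{n-1}$, and take $\beta=2\pi t/L$ and $\beta'=4\pi t'/p$, with $0\le t<L$ and $0\le t'<p$. For $0<|m|,|m'|\le M$, the integer $2m$ is invertible modulo $p$, so

$$
\sum_{t,t'}e^{im(\beta+\beta'x)}e^{-im'(\beta+\beta'x')}=Lp\,\delta_{mm'}\delta_{xx'} .
$$

Thus any real $g(m,x)$ that is even or odd in $m$ has an expansion like (1), with $Lp$ terms and arguments $m(\beta+\beta'x)$. Its squared coefficients sum to $(Lp)^{-1}\sum_{m,x} g^2\le\max g^2$. The rest of the proof of Lemma 1 applies unchanged, with the maximum in $\|f\|$ taken over $(m,x)$.

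*States.* Write the target as $\sum_xa_x|x\rangle\otimes\psi_x$ with unit vectors $\psi_x$. By Proposition 8, $\psi_x=A_x|j\rangle$ with $A_x$ short.

Collecting the powers of $\Gamma$ gives $A_x=\big(\prod_i\Gamma^{k_i}B_i\Gamma^{-k_i}\big)\Gamma^k$ up to a phase, where $k_i=O(1)$ and each $B_i$ is a pair gate or a rotation. On $|j\rangle$, a pair gate reproduces both the phase and the factor $\Gamma^k$. By Euler angles, each rotation has the form $K\,(\Delta K'\Delta^\dagger)\,K''$ with pair gates $K,K',K''$.

After inserting identities, all the $\psi_x$ are therefore prepared by a common pattern $\prod_iV_iK_{i,x}V_i^\dagger$ of bounded length. Here each $V_i$ has the form $\Gamma^k$ or $\Gamma^k\Delta$ and is independent of $x$. So $O(1)$ controlled pair gates map $\sum_xa_x|x\rangle\otimes|j\rangle$ to the target. Induction on $n$ gives $O(nd^n)$ pulses in total.

*Unitaries.* Replace $e$ and $\mathcal E$ by their tensor products with $|j\rangle^{\otimes(n-1)}$. By (4), the corresponding gates $G_{s,e}$ are controlled pair gates conjugated by short gates on the last spin. The proof of Lemma 9 now gives every $G_{u,v}$ with $O(nd^n)$ pulses. The product (5) has fewer than $d^n$ factors. ∎

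## 4. Quantum harmonic oscillator realizations

### 4.1 Two modes with Kerr interactions

Place $d-1$ bosons in two modes $a,b$. The Jordan–Schwinger map sets $J_x+iJ_y=a^\dagger b$ and $J_z=(N_a-N_b)/2$. Rotations become beam splitters and phase shifts, and twists become Kerr interactions [1,18].

Because the total number is fixed, $\hat q=N_a$. For two qudits with first modes $a$ and $a'$, this gives the elementary identities

$$
U_{oat}(z,\phi)=e^{i\phi j^2}e^{-2i\phi jN_a}e^{i\phi N_a^2},\qquad CZ=e^{2\pi iN_aN_{a'}/d}.
$$

A twist needs one self-Kerr interaction, and a coupling needs one cross-Kerr interaction, each accompanied by phase shifts. The scheme of [1] uses two and four, respectively. Theorems 1 and 2 therefore hold for Kerr pulses, with two modes per qudit in every dimension.

### 4.2 Programmable phases

Suppose instead that arbitrary diagonal unitaries $D_i$ are available, together with the fixed rotation $\Delta$.

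Euler angles write a pair gate as $D_1HD_2H^\dagger D_3$. The gate $H$ and all $x$-rotations have the form $\Delta D\Delta^\dagger$, and $\Delta^\dagger=e^{i\pi J_z}\Delta e^{-i\pi J_z}$. So every block, and every twist, uses $O(1)$ diagonal gates and copies of $\Delta$. By (5) and Lemma 9, every unitary factors exactly as

$$
U=D_N\Delta D_{N-1}\cdots\Delta D_0,\qquad N=O(d).
$$

By Proposition 8, $N=O(1)$ suffices to map any state to any other.

Linear-depth factorizations are known when the fixed transform is the discrete Fourier transform [19]. Up to diagonal phases, $\Delta$ is the transfer matrix of a $J_x$ waveguide lattice, for which linear depth was found numerically in [20].

## 5. Application: entangled states preparation

**Two bosonic modes.** The maximally entangled state

$$
|+\rangle=\frac1{\sqrt d}\sum_{q=0}^{d-1}|n_a=q,\;n_b=d-1-q\rangle
$$

can be prepared deterministically from $|d-1,0\rangle$ with $O(d)$ self-Kerr pulses. This extends the three-term state of [1] to every Schmidt rank.

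**Qudit graph states.** Each power of $CZ$ is one coupling. A graph state $\prod_{\epsilon\in E}CZ_\epsilon^{g_\epsilon}|+\rangle^{\otimes n}$ therefore takes $O(nd)$ twists and $|E|$ couplings.

**Symmetric multiqubit states.** The symmetric subspace of $N$ qubits is a spin $N/2$. Every state in it can be prepared exactly with $O(N)$ collective twists and rotations. Any isometry between two of its $k$-dimensional subspaces takes $O(kN)$. This proves the linear scaling predicted in [6].

## 6. Conclusions

The three interactions used in [1] for qutrits implement every qudit gate exactly, with a worst-case pulse count of optimal order in the dimension. The same holds for two bosonic modes per qudit with Kerr nonlinearities.

The results concern scaling in a lossless model. The constant $C$ produced by the proof is very large, so we do not obtain the prefactor $2/3$ predicted in [6], nor shorter twist sequences for qutrits. The angles in Lemma 1 come from a fixed-point theorem, and we have not given an efficient algorithm for finding them. The lower bounds concern generic targets, so particular gates may be cheaper. In particular, we leave open whether the Fourier gate can be implemented with $o(d^2)$ twists.

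## References

1. F. E. S. Steinhoff, *Qutrit Clifford+T gates by two-body angular momentum couplings, rotations and one-axis-twistings*, arXiv:2604.23007.
2. C. H. Baldwin, B. J. Bjork, J. P. Gaebler, D. Hayes and D. Stack, arXiv:1911.00085, Appendix D.
3. N. Gutman, A. Gorlach, O. Tziperman, R. Ruimy and I. Kaminer, *Universal control of symmetric states using spin squeezing*, arXiv:2312.01506.
4. T. Heib and P. Milman, arXiv:2609.15302.
5. B. Tsvelikhovskiy, arXiv:2610.22689.
6. L. J. Bond, M. J. Davis, J. Minář, R. Gerritsma, G. K. Brennen and A. Safavi-Naini, *Global variational quantum circuits for arbitrary symmetric state preparation*, arXiv:2312.05060.
7. Y. Ouyang and G. K. Brennen, arXiv:2602.13638.
8. O. Chandra, Y. Ouyang, G. Muraleedharan and G. K. Brennen, arXiv:2607.02346.
9. M. T. Johnsson et al., Phys. Rev. Lett. **125**, 190403 (2020).
10. B. Pryor and N. Khaneja, *Fourier synthesis methods for control of inhomogeneous quantum systems*, arXiv:0705.2566.
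11. F. L. Nazarov, *The Bang solution of the coefficient problem*, St. Petersburg Math. J. **9**, 407 (1998).
12. E. Knill, arXiv:quant-ph/9508006; S. T. Merkel, G. Brennen, P. S. Jessen and I. H. Deutsch, Phys. Rev. A **80**, 023424 (2009).
13. M. Howard and J. Vala, Phys. Rev. A **86**, 022316 (2012).
14. M. A. Nielsen, M. J. Bremner, J. L. Dodd, A. M. Childs and C. M. Dawson, Phys. Rev. A **66**, 022317 (2002).
15. D. D'Alessandro, *Uniform finite generation of compact Lie groups*, Systems Control Lett. **47**, 87 (2002).
16. G. S. Agarwal, R. R. Puri and R. P. Singh, Phys. Rev. A **56**, 2249 (1997).
17. F. Lowenthal, Rocky Mountain J. Math. **1**, 575 (1971).
18. M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).
19. V. J. López-Pastor, J. S. Lundeen and F. Marquardt, arXiv:1912.04721; V. Girouard and N. Quesada, arXiv:2508.20010.
20. M. Markowitz and M.-A. Miri, arXiv:2307.07101.
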